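\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,enumerate}
\usepackage[margin=1in]{geometry}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\SL{{\rm SL}}
\def\til{\widetilde}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Mock theta identities]{Mock theta identities in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Identities among theta functions and Appell--Lerch sums, of which the mock theta conjectures are the model, are usually verified by comparing Fourier coefficients.
The number of coefficients required grows like a power of the level.
We show that the level need only enter through its logarithm: a randomized algorithm decides any rational identity among these functions in polynomial time, with all parameters written in binary.
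A second algorithm finds all integral linear relations among a given list of such expressions.
The proof shows that an identity survives when each Appell--Lerch sum is completed and perturbed by independent copies of its shadow.
One numerical evaluation at a random point then detects a false identity with probability at least $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

Ramanujan's lost notebook contains ten identities for his fifth-order mock theta functions, which Andrews and Garvan \cite{AG} named the mock theta conjectures.
Hickerson \cite{Hick} proved them, and many identities of the same kind have been found since.
Their common language consists of the theta function and the Appell--Lerch sum
\[
\theta(w;\rho):=\sum_{n\in\Z}(-1)^n\rho^{n(n+1)/2}w^n,
\qquad
\kappa(x,w;\rho):=\sum_{n\in\Z}\frac{(-1)^n\rho^{n(n+1)/2}w^n}{1-x\rho^n}.
\]
Eta quotients and the Rogers--Ramanujan functions are built from specializations of $\theta$.
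Every classical mock theta function is built from specializations of $\theta$ and $\kappa$ (see Hickerson and Mortenson \cite{HM}).

Since the thesis of Zwegers \cite{Zw}, such identities have been treated as identities between modular forms (see \cite{BOR}).
One cancels the nonholomorphic parts and then compares coefficients up to the bound given by the valence formula \cite{Sturm}.
The same bound underlies the algorithms of Frye and Garvan \cite{FG} and Radu \cite{Radu} for theta and eta quotients.
It grows like a power of the level, and so exponentially in the length of the identity.
Folsom's reduction \cite{Fol} of the mock theta conjectures leads to a subgroup of index at least $5\times10^{13}$, as Andersen \cite{And} points out.
Andersen avoids that computation by assembling the two sides into vector-valued forms whose difference lies in a space known to be zero.
This depends on finding such a space for the identity at hand.

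Our aim is to remove the obstacle of large level for all of these identities at once.
Write $e(z):=e^{2\pi iz}$ and $q^a:=e(az)$.
A \emph{monomial} is a function $e(b)q^a$ with exponent $a\in\Q$ and phase $b\in\Q$.
An \emph{expression} is a formula made with $+,-,\times,\div$ from integers, monomials, and the functions
\[
\theta(w;\rho)\quad\text{ and }\quad\kappa(x,w;\rho).
\]
Here $\rho$ is a monomial with exponent $m>0$, and $x\neq1$ and $w$ are monomials with exponents in $[0,m)$.
(The usual functional equations move the exponents into this range.)
These monomials may vary from one occurrence to the next, and we assume that no divisor is identically zero.
The \emph{length} of an expression is the number of symbols in it when all numerators and denominators are written in binary.

\begin{theorem}\label{thm:main}
There is a randomized algorithm which takes an expression $E$ of length $L$ and runs in expected time $L^{O(1)}$, with the following properties.
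If $E=0$ identically, it always answers ``zero.''
Otherwise it answers ``nonzero'' with probability at least $1/2$.
\end{theorem}

Repeating the algorithm $n$ times lowers the probability of error to $2^{-n}$.
We do not assume that $E$ is linear in the Appell--Lerch sums, that it has a single weight, or that its nonholomorphic parts cancel.
Identities can also be found, and not only checked.

\begin{theorem}\label{thm:find}
There is a randomized algorithm which takes expressions $E_1,\dots,E_n$ of total length $L$, runs in expected time $L^{O(1)}$, and with probability at least $1/2$ returns a basis of
\[
\Lambda:=\{c\in\Z^n: c_1E_1+\dots+c_nE_n=0\}.
\]
\end{theorem}

These results have two limitations.
First, an Eulerian series is not an admissible input until it has been written in terms of $\theta$ and $\kappa$.
For the fifth-order functions this can be done with the Hecke-type sums of Andrews \cite{Andrews} and their expansions in \cite{HM}.
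Second, the answer ``zero'' is not a proof.
The substitution $X_i=q^{d^i}$, with $d$ larger than the degree, shows that our problem contains polynomial identity testing for arithmetic formulas.
A deterministic version of Theorem~\ref{thm:main} would therefore derandomize that problem.

To prove Theorem~\ref{thm:main} we attach to $E$ a real analytic function $\til F$ of several variables which vanishes if and only if $E$ does (Proposition~\ref{prop:shadow}).
Modular transformations allow us to evaluate $\til F$ quickly, even exponentially close to the real line.
When $E\neq0$, one coefficient of $\til F$ is a nonzero holomorphic modular form.
We use the valence formula only to decide how close to the real line to go, and Jensen's formula then shows that $\til F$ is not small at a random point.
The evaluation of a random Galois conjugate is borrowed from the zero tests of Chen and Kao \cite{CK}, Bl\"omer \cite{Bl}, and Balaji, Perifel, Shirmohammadi, and Worrell \cite{BPSW}.
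Evaluating theta functions by reduction to a fundamental domain is standard (see \cite{Lab}).

\section{Completions and their transformations}\label{sec:prelim}

We first normalize $\theta$ and $\kappa$ so that they transform like modular forms.
Let $Z\in\HH$ and $Y=\im Z$.
Let $D$ be a positive even integer, and let the \emph{characteristics} $a_1,b_1,a_2,b_2\in\frac1D\Z$ satisfy $0\le a_1,a_2<1$ and $(a_1,b_1)\notin\Z^2$.
Put
\[
u=a_1Z+b_1,\qquad v=a_2Z+b_2,\qquad \beta=a_2+\tfrac12,\qquad \alpha=a_1-\beta,\qquad b=b_1-b_2,
\]
and define
\begin{align}
A(Z)&:=e\big(\tfrac12\beta^2Z\big)\,\theta\big(e(v);e(Z)\big)=\sum_{n\in\Z}(-1)^ne(nb_2)\,e\big(\tfrac12(n+\beta)^2Z\big),\label{eq:A}\\
B(Z)&:=e\big(\tfrac12(\beta^2-\alpha^2)Z\big)\,\kappa\big(e(u),e(v);e(Z)\big)+A(Z)\varepsilon(Z),\label{eq:B}\\
\til B(Z)&:=B(Z)+A(Z)R(Z),\label{eq:Btil}
\end{align}
where, with $\sgn0=0$,
\begin{align*}
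\varepsilon(Z)&:=\frac12\sum_{n\in\Z}\big(\sgn(n-\tfrac12)-\sgn(n+\alpha)\big)(-1)^ne(-nb)\,e\big(-\tfrac12(n+\alpha)^2Z\big),\\
R(Z)&:=\frac12\sum_{n\in\Z}\sgn(n+\alpha)\erfc\big(|n+\alpha|\sqrt{2\pi Y}\big)(-1)^ne(-nb)\,e\big(-\tfrac12(n+\alpha)^2Z\big).
\end{align*}
Since $-\frac32<\alpha<\frac12$, the sum $\varepsilon$ has at most one nonzero term.
In terms of the functions $\vartheta$ and $\til\mu$ of \cite[Chapter~1]{Zw} we have
\begin{equation}\label{eq:zwegers}
\begin{aligned}
A&=-i\,e\big(-\tfrac12b_2+\tfrac12a_2^2Z\big)\,\vartheta(v;Z),\\
\til B&=e\big(-\tfrac12b_1+\tfrac12(a_2^2-(a_1-a_2)^2)Z\big)\,\vartheta(v;Z)\,\til\mu(u,v;Z),
\end{aligned}
\end{equation}
where the product $\vartheta\til\mu$ is extended by continuity to $v\in\Z Z+\Z$.
We also need the cusp forms
\[
g_{a,a'}(Z):=\sum_{\lambda\in a+\Z}\lambda\,e\big(\tfrac12\lambda^2Z+\lambda a'\big),\qquad a,a'\in\tfrac1D\Z.
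\]

\begin{lemma}\label{lem:atoms}
Let $f$ be $A$, $\til B$, or $g_{a,a'}$, and let $k$ be $\frac12$, $1$, or $\frac32$ respectively.
\begin{enumerate}[\rm(a)]
\item The function $f^{24D^2}$ transforms with weight $24D^2k$ under $\Gamma(D)$.
\item We have $f(Z)\ll D(1+Y^{-k})$ with an absolute implied constant.
\item Given approximations to $Z$, one can compute $f(Z)$ to within $2^{-p}$ in time polynomial in $p$, $\log D$, $\log(|Z|+1/Y)$, and the length of the characteristics.
\end{enumerate}
Moreover, the expansions of $A$ and $B$ contain no negative powers of $e(Z)$.
\end{lemma}

\begin{proof}
We use the transformation laws of $\vartheta$, $\til\mu$, and $g_{a,a'}$ in Proposition~1.3, Theorem~1.11, and Proposition~1.15 of \cite{Zw}.
For the functions \eqref{eq:zwegers} they say the following.
Adding integers to the characteristics multiplies $f$ by a root of unity.
Each of $f(Z+n)$ and $(-iZ)^{-k}f(-1/Z)$ is a root of unity times a function of the same kind, with each pair $(a_j,b_j)$ replaced by $(a_j,b_j+na_j)$ and $(b_j,-a_j)$ respectively.
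The same holds for $g_{a,a'}$ with the pair $(a-\frac12,a'-\frac12)$.
All of these roots of unity are explicit, and their orders divide $8D^2$.
This gives (a).

Suppose that $Y\geq\frac12$.
In the terms of $\kappa$ with $n<0$, divide the numerator and the denominator by $e(u+nZ)$.
All denominators are then $\gg1/D$.
In \eqref{eq:B}, the terms with $n=0$ and $n=-1$ carry the powers
\[
\tfrac12a_1(1+2a_2-a_1)\geq0\quad\text{ and }\quad(1-a_1)(1+\tfrac12a_1-a_2)\geq0
\]
of $e(Z)$.
The terms with $n=j$ and $n=-1-j$ carry powers at least $j(j+1)/2$.
A nonzero term of $\varepsilon$ has either $n=0$ and $\alpha\geq0$, or $n=1$ and $\alpha\le-1$.
In both cases $|n+\alpha|$ is at most the distance from $\beta$ to $\Z$, so $A\varepsilon$ has no negative powers either.
Since $\erfc(t)\le e^{-t^2}$ for $t\ge0$, the $n$-th term of $R$ is at most $e^{-\pi(n+\alpha)^2Y}$ in absolute value.
Thus $f(Z)\ll D$.
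Polynomially many terms give the precision required in (c), and in the terms which are not negligible $\erfc$ has an argument of polynomial size.
This proves (b) and (c) when $Y\geq\frac12$.

In general, Gauss reduction of a rational approximation to $Z$ produces $\gamma\in\SL_2(\Z)$ with $\im\gamma Z\geq\frac12$.
It expresses $\gamma$ as a product of polynomially many translations and inversions with entries of polynomial length.
We apply the laws above at each step, reducing the characteristics modulo $1$.
This proves (c), and (b) follows because $|cZ+d|\geq Y$ when $c\neq0$.
\end{proof}

Now fix an expression $E$ of length $L$.
Number the occurrences of $\theta$ and $\kappa$ by $i=1,\dots,s$, so that $s\le L$, and set $x=-1$ for an occurrence of $\theta$.
If the $i$-th occurrence has $\rho=e(m_iz+r_i)$, put $Z=m_iz+r_i$ and write $x=e(u)$ and $w=e(v)$.
We obtain functions $A_i$, $B_i$, $\til B_i$, $R_i$ of $z=\xi+iy$, which we collect into vectors $\bm A,\bm B,\til{\bm B},\bm R$.
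Products of vectors are taken componentwise.

The nonholomorphic part has the form
\begin{equation}\label{eq:R}
\bm R(z)=\sum_{n\in\Q_{>0}}\bm d(n)\erfc\big(\sqrt{4\pi ny}\big)q^{-n},
\end{equation}
where $d_i(n)=0$ unless $2n/m_i$ is a rational square.
Let $W\subseteq\C^s$ be the span of the vectors $\bm d(n)$, so that $\bm R(z)\in W$.
Let $m_i^*$ be the first $m_j$ for which $m_j/m_i$ is a rational square.
We use two normalizations of the shadow:
\[
G_i(z):=\sum_n\sqrt{2n/m_i^*}\;d_i(n)\,q^n
\quad\text{ and }\quad
H_i(z):=\sum_n\sqrt n\;\overline{d_i(n)}\,q^n.
\]
These are explicit constant multiples of $g_{\alpha,\frac12-b}(m_iz-r_i)$ and $g_{\alpha,\frac12+b}(m_iz+r_i)$.
All indices $i$ with $d_i(n)\neq0$ have the same $m_i^*$, so the coefficient of $q^n$ in $\bm G$ is a positive multiple of $\bm d(n)$.
Hence the values of $\bm G$ span $W$, and the values of $\bm H$ span $\overline W$.

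Let $D$ be an even common denominator of the characteristics, of the numbers $m_i$, $1/m_i$, $r_i$, and of the exponents and phases in $E$.
We can take $\log D\ll L$.
Put $N:=24D^4$.
Then $NA_i$, $NB_i$, and $NG_i$ are power series in $q^{1/N}$ with coefficients in $\Z[\zeta_N]$, where $\zeta_N=e(1/N)$.

Write $E$ as a single fraction by the usual rules, and use \eqref{eq:A} and \eqref{eq:B} to eliminate $\theta$ and $\kappa$.
The numerator becomes
\begin{equation}\label{eq:P}
P\big(q^{1/N},\bm A(z),\bm B(z)\big),\qquad P\in2^{-L}\,\Z[\zeta_N]\big[Q^{\pm1},X_1,\dots,X_s,X_1',\dots,X_s'\big].
\end{equation}
By induction on the formula, $P$ has total degree at most $L$ in the $X_i$ and $X_i'$, and the absolute values of its coefficients have sum $2^{O(L)}$.
We never expand $P$, since it can be evaluated with $O(L)$ ring operations and exponentials.

For $\gamma\in\SL_2(\Z)$ let $J(\gamma,z):=\eta(\gamma z)/\eta(z)$, where $\eta$ is the Dedekind eta function.
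Conjugation by $z\mapsto m_iz\pm r_i$ takes $\Gamma(N)$ into $\Gamma(D)$.
By Lemma~\ref{lem:atoms}(a), each of
\begin{equation}\label{eq:invariant}
A_i/\eta,\qquad \til B_i/\eta^2,\qquad \eta\,G_i\,dz,\qquad \eta\,H_i\,dz
\end{equation}
therefore transforms under $\Gamma(N)$ by a character of order dividing $N$.
Let $\Gamma$ be the common kernel of these $4s$ characters.
Then
\begin{equation}\label{eq:index}
[\SL_2(\Z):\Gamma]\le N^{4L+3}.
\end{equation}

The next proposition says that a true identity does not notice the explicit powers of $q$, the weight, or the addition of a shadow.

\begin{proposition}\label{prop:shadow}
We have $E=0$ if and only if the function
\[
\Phi(Q,\omega,z,\bm v):=P\Big(Q,\ \omega\bm A(z),\ \omega^2\big(\bm B(z)+\bm A(z)\bm v\big)\Big)
\]
vanishes for all $Q\in\C^\times$, $\omega\in\C$, $z\in\HH$, and $\bm v\in W$.
\end{proposition}

For the proof we introduce the period integrals
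\begin{equation}\label{eq:I}
\bm I(z,x):=-i\sqrt2\int_z^x\frac{\bm H(\tau)}{\sqrt{-i(\tau-\bar z)}}\,d\tau\ \in\ \overline W.
\end{equation}
Termwise integration and \eqref{eq:R} give $\bm I(z,i\infty)=\overline{\bm R(z)}$.
The components of $\bm H$ are cusp forms of weight $3/2$, so $\bm H(\tau)\ll(\im\tau)^{-3/4}$.
It follows that $x\mapsto\bm I(z,x)$ extends continuously from $\HH$ to $\HH\cup\R$.
We have
\[
\big(-i(\gamma\tau-\gamma\bar z)\big)^{-1/2}=J(\gamma,\tau)\,\overline{J(\gamma,z)}\,\big(-i(\tau-\bar z)\big)^{-1/2},
\]
since the two sides are holomorphic in $\tau$, have the same square, and are positive at $\tau=z$.
Together with the invariance of $\eta\bm H\,d\tau$, this gives
\begin{equation}\label{eq:I-transf}
\bm I(\gamma z,\gamma x)=\overline{J(\gamma,z)}\;\bm I(z,x)\qquad\text{ for }\gamma\in\Gamma.
\end{equation}
We need the following lemma, whose proof is given in Section~\ref{sec:dense}.

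\begin{lemma}\label{lem:dense}
For each $z\in\HH$, the set $\{\bm I(z,x):x\in\R\}$ is Zariski dense in $\overline W$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:shadow}]
If $\Phi=0$, then \eqref{eq:P} vanishes and $E=0$.
Conversely, suppose that $E=0$ and fix $z$.
Write
\[
P\Big(Q,\ \omega\bm A(z),\ \omega^2\big(\til{\bm B}(z)-\bm A(z)\bm v\big)\Big)=\sum_j\omega^jp_j(Q,\bm v),\qquad \bm v\in W.
\]
The left-hand side is $\Phi(Q,\omega,z,\bm R(z)-\bm v)$.
Since $\bm R(z)\in W$, it suffices to show that every $p_j$ is zero.
If not, let $l$ be the largest index with $p_l\neq0$.

Put $\bm R_x:=\overline{\bm I(z,x)}$.
For $\gamma\in\Gamma$, equation \eqref{eq:I-transf} gives $\bm R(\gamma z)=J(\gamma,z)\bm R_{\gamma^{-1}\infty}$.
Evaluating \eqref{eq:P} at $\gamma z$ and using \eqref{eq:Btil} and \eqref{eq:invariant}, we find that
\begin{equation}\label{eq:orbit}
\sum_{j\le l}J(\gamma,z)^j\,p_j\big(e(\gamma z/N),\bm R_{\gamma^{-1}\infty}\big)=0.
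\end{equation}
Let $x$ and $x'$ be conjugate real quadratic irrationals.
Since $\Gamma$ has finite index, some hyperbolic $\gamma\in\Gamma$ has attracting fixed point $x$ and repelling fixed point $x'$.
As $n\to\infty$ we have
\[
\gamma^nz\to x,\qquad \gamma^{-n}\infty\to x',\qquad |J(\gamma^n,z)|=(\im z/\im\gamma^nz)^{1/4}\to\infty.
\]
Apply \eqref{eq:orbit} to $\gamma^n$ and divide by $J(\gamma^n,z)^l$.
In the limit we obtain $p_l(e(x/N),\bm R_{x'})=0$.

The pairs $(x,x')$ are dense in $\R^2$.
Thus $p_l(Q,\bm R_{x'})=0$ for all $x'\in\R$ and all $Q$ on the unit circle, and hence for all $Q\in\C^\times$.
By Lemma~\ref{lem:dense} the vectors $\bm R_{x'}$ are Zariski dense in $W$.
So $p_l=0$, a contradiction.
\end{proof}

\section{The valence formula and Jensen's formula}\label{sec:jensen}

Introduce variables $t_1,\dots,t_s\in\C$ and $z_1,\dots,z_s\in\HH$, and put $q_j^a=e(az_j)$.
With
\[
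\bm v=t_1\bm G(z_1)+\dots+t_s\bm G(z_s),
\]
we define
\begin{align*}
F&:=P\Big(Q,\ \omega\bm A(z),\ \omega^2\big(\bm B(z)+\bm A(z)\bm v\big)\Big)=\Phi(Q,\omega,z,\bm v),\\
\til F&:=P\Big(Q,\ \omega\bm A(z),\ \omega^2\big(\til{\bm B}(z)+\bm A(z)\bm v\big)\Big)=\Phi\big(Q,\omega,z,\bm v+\bm R(z)\big).
\end{align*}
If $E=0$, then $F=\til F=0$ by Proposition~\ref{prop:shadow}.
The function $F$ is a polynomial in $Q^{\pm1},\omega,t_1,\dots,t_s$ and a power series in $q^{1/N},q_1^{1/N},\dots,q_s^{1/N}$.
Its coefficients lie in $(2N^2)^{-L}\Z[\zeta_N]$.
Put
\[
M:=LN^{4L+3},\qquad\text{ so that }\qquad \log M\ll L^2.
\]

\begin{lemma}\label{lem:sturm}
Suppose that $E\neq0$.
Then some monomial $\omega^at_1^{e_1}\cdots t_s^{e_s}$ has the same nonzero coefficient in $F$ and in $\til F$.
In the lexicographic order on exponents, the first nonzero term
\[
c_0\,Q^\nu q^{\nu_0}q_1^{\nu_1}\cdots q_s^{\nu_s}
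\]
of this coefficient satisfies $\nu_0,\dots,\nu_s\le M$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:shadow} we have $\Phi\neq0$.
Let $d$ be its degree as a polynomial in $\bm v\in W$.
For suitable $z_1,\dots,z_s$ the vectors $\bm G(z_j)$ span $W$, so $d$ is also the total degree of $F$ in the $t_j$.
Translating $\bm v$ by $\bm R(z)\in W$ does not change the part of $\Phi$ of degree $d$.
We may therefore take any monomial occurring in $F$ with $e_1+\dots+e_s=d$.

Let $C(z,z_1,\dots,z_s)$ be the coefficient of the lowest power $Q^\nu$ in the coefficient of this monomial.
As a coefficient of $F$, it is holomorphic.
As a coefficient of $\til F$, it is a polynomial in the components of $\bm A(z)$, $\til{\bm B}(z)$, and $\bm G(z_j)$.
This polynomial is homogeneous of weight $(a-d)/2\le L$ in $z$ and of weight $3e_j/2\le3L/2$ in $z_j$.
By \eqref{eq:invariant} and Lemma~\ref{lem:atoms}(b), the function $C$ is in each variable a holomorphic modular form on $\Gamma$ with a multiplier of finite order.

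By the valence formula, a nonzero form of this kind of weight $k$ has leading exponent at most $k[\SL_2(\Z):\Gamma]/12$.
Fix $z_1,\dots,z_s$ so that the coefficient of $q^{\nu_0}$ in $C$ is nonzero.
Then \eqref{eq:index} gives $\nu_0\le M$.
The coefficient of $q^{\nu_0}$ is again a modular form in each remaining variable, so the same argument bounds $\nu_1,\dots,\nu_s$ in turn.
\end{proof}

For $k$ coprime to $N$, let $E^{(k)}$ be the expression obtained by multiplying every phase in $E$ by $k$.
This multiplies the numbers $b_1$, $b_2$, $r_i$ by $k$ and leaves $a_1$, $a_2$, $m_i$ alone.
By the formulas of Section~\ref{sec:prelim}, the objects $P$, $\bm A$, $\bm B$, $\bm G$, and $F$ attached to $E^{(k)}$ arise from those attached to $E$ by applying $\sigma_k=(\zeta_N\mapsto\zeta_N^k)$ to the coefficients.
This is the reason for the normalization of $\bm G$, in which $\sqrt{2n/m_i^*}$ is rational.
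Let $\til F^{(k)}$ be the completed function attached to $E^{(k)}$.

A \emph{random point} $\mathfrak p$ consists of the following independent and uniformly distributed data:
\begin{enumerate}[(i)]
\item an integer $k\in[1,N]$ coprime to $N$;
\item numbers $Q,\omega,t_1,\dots,t_s$ on the unit circle;
\item points $z,z_1,\dots,z_s$ on the segment $[0,N]+i/M$.
\end{enumerate}
We write $\til F(\mathfrak p)$ for the value of $\til F^{(k)}$ at these arguments.

\begin{proposition}\label{prop:large}
There is an absolute constant $c_1$ such that, if $E\neq0$, then
\[
\big|\til F(\mathfrak p)\big|\geq\exp(-c_1L^3)
\]
with probability at least $1/2$.
\end{proposition}

\begin{proof}
We bound the expectation of $\log|\til F(\mathfrak p)|$ from below.
Take the monomial and the term given by Lemma~\ref{lem:sturm}.
They were chosen from the support of the series $F$, which is unchanged by $\sigma_k$.
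So the same choices serve for $E^{(k)}$, with $\sigma_k(c_0)$ in place of $c_0$.

Mahler's inequality \cite{Mah} concerns a polynomial $f$ whose degrees in the separate variables have sum $\delta$.
It states that the mean of $\log|f|$ over the unit torus is at least $\log|c|-\delta\log2$ for every coefficient $c$ of $f$.
We apply it in the variables $\omega,t_1,\dots,t_s$, where $\delta\le2L+sL$.
This replaces $\til F^{(k)}$ by the holomorphic coefficient of Lemma~\ref{lem:sturm} at a cost of $O(L^2)$.

Next, suppose that $f(z)=cq^{\nu'}+\cdots$ is a power series in $q^{1/N}$ which converges on $\HH$.
Jensen's formula shows that the mean of $\log|f|$ over $[0,N]+i/M$ is at least $\log|c|-2\pi\nu'/M$.
Likewise, the mean of $\log|f|$ over the unit circle for a Laurent polynomial $f(Q)$ with lowest coefficient $c$ is at least $\log|c|$.
Apply these bounds successively in $Q,z,z_1,\dots,z_s$.
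Since $\nu_j\le M$, the mean of $\log|\til F^{(k)}|$ is at least
\[
\log|\sigma_k(c_0)|-O(L^2).
\]
The number $(2N^2)^Lc_0$ is a nonzero algebraic integer, so its norm has absolute value at least $1$.
Averaging over $k$, we obtain
\begin{equation}\label{eq:mean}
\mathbb E\log\big|\til F(\mathfrak p)\big|\geq-O(L^2).
\end{equation}

On the other hand, $\im(m_iz\pm r_i)\geq1/(DM)$ on our segment.
By Lemma~\ref{lem:atoms}(b), all components of $\bm A$, $\til{\bm B}$, and $\bm G$ there have size at most $(DM)^{O(1)}=2^{O(L^2)}$.
The bounds following \eqref{eq:P} hold for each $E^{(k)}$, so $\log|\til F(\mathfrak p)|\le O(L^3)$ at every point.

Choose $U\ll L^3$ such that $\log|\til F(\mathfrak p)|\le U$ everywhere and the expectation in \eqref{eq:mean} is at least $-U$.
Then $U-\log|\til F(\mathfrak p)|$ is nonnegative and has expectation at most $2U$.
By Markov's inequality, $\log|\til F(\mathfrak p)|\geq-3U$ with probability at least $1/2$.
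\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Given $E$, compute the characteristics, the numbers $m_i^*$, and the integers $N$ and $M$.
This requires only rational arithmetic and tests for perfect squares.

Choose a random point $\mathfrak p$.
The integers coprime to $N$ have density $\gg1/\log N$, so $k$ is found by rejection sampling in expected polynomial time.
The bits of the real parameters are generated as they are needed.

Let $\delta=\exp(-c_1L^3)$.
By Lemma~\ref{lem:atoms}(c), we can compute the $O(L^2)$ numbers $A_i(z)$, $\til B_i(z)$, $G_i(z_j)$ attached to $E^{(k)}$ to any polynomial number of bits in polynomial time.
The same is true of the roots of unity and the powers of $Q$ in the formula for $P$, all of which have absolute value $1$.
Every intermediate result in the evaluation of $P$ has size at most $2^{O(L^3)}$.
Hence we can compute $\til F(\mathfrak p)$ to within $\delta/4$ in polynomial time.

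Answer ``nonzero'' if the computed value exceeds $\delta/2$ in absolute value, and ``zero'' otherwise.
If $E=0$, then $E^{(k)}=0$ by conjugating the expansion of \eqref{eq:P}.
So $\til F(\mathfrak p)=0$ by Proposition~\ref{prop:shadow}, and the answer is ``zero.''
If $E\neq0$, the answer is ``nonzero'' with probability at least $1/2$ by Proposition~\ref{prop:large}.
\qed

\section{Finding identities}

We now prove Theorem~\ref{thm:find}.
Put $E_1,\dots,E_n$ over a common denominator, and carry out the constructions of Sections~\ref{sec:prelim} and~\ref{sec:jensen} with one choice of $\bm A$, $\bm B$, $\bm G$, $N$, and $M$ for all of them.
To $c\in\Z^n$ we attach the functions $F_c$ and $\til F_c$ of the numerator of $\sum c_iE_i$.
They depend linearly on $c$, and they vanish when $c\in\Lambda$.
Lemma~\ref{lem:sturm} and \eqref{eq:mean} hold uniformly for $c\notin\Lambda$, while the upper bound $U$ increases by $O(\log(n\|c\|))$.

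We first bound the size of a set of generators.
By Lemma~\ref{lem:sturm}, we have $c\in\Lambda$ if and only if $F_c$ has no term whose exponents in $q,q_1,\dots,q_s$ are all at most $M$.
By \eqref{eq:R} and the inequality $\erfc(t)\le e^{-t^2}$, the vector $\bm R$ has size $2^{O(L^2)}$ on the line $\im z=1/M$.
So does $\bm B=\til{\bm B}-\bm A\bm R$.
Let $c$ be a standard basis vector.
Cauchy's estimate on that line shows that the coefficients of $F_c$ in question, and all of their conjugates, have size $2^{O(L^3)}$.

Multiply these coefficients by $(2N^2)^L\zeta_N^j$, for each $j$, and take traces to $\Q$.
This exhibits $\Lambda$ as the kernel of an integer matrix with $n$ columns and entries of size $2^{O(L^3)}$.
By Cramer's rule, $\Lambda\otimes\Q$ is spanned by vectors in $\Lambda$ of Euclidean length at most
\[
K=2^{O(L^4)}.
\]

Let $K'=2^nK$.
The proof of Proposition~\ref{prop:large} gives a rational $\delta=2^{-O(L^4)}$ such that each $c\notin\Lambda$ with $\|c\|\le K'$ satisfies $|\til F_c(\mathfrak p)|\geq\delta$ with probability at least $1/2$.
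Choose $h=1+\lceil n\log_2(2K'+1)\rceil$ independent random points $\mathfrak p_1,\dots,\mathfrak p_h$.
By the union bound, with probability at least $1/2$ we have
\begin{equation}\label{eq:all}
\max_j\big|\til F_c(\mathfrak p_j)\big|\geq\delta\qquad\text{ for all }c\in\Z^n\setminus\Lambda\text{ with }\|c\|\le K'.
\end{equation}
Suppose that this holds.

In polynomial time we can compute a linear map $T:\Z^n\to\Q(i)^h$ with
\[
\Big\|T(c)-\frac{3K'}{\delta}\big(\til F_c(\mathfrak p_j)\big)_{j}\Big\|\le\|c\|\qquad\text{ for all }c.
\]
Consider the rational lattice $\{(c,T(c)):c\in\Z^n\}$.
If $c\in\Lambda$, the corresponding vector has length at most $\sqrt2\,\|c\|$.
Conversely, suppose that $(c,T(c))$ has length at most $K'$.
Then $\|c\|\le K'$ and $|\til F_c(\mathfrak p_j)|\le2\delta/3$ for all $j$, so $c\in\Lambda$ by \eqref{eq:all}.

Compute a reduced basis of this lattice with the polynomial time algorithm of Lenstra, Lenstra, and Lov\'asz \cite{LLL}.
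By Proposition~1.12 of that paper, if a lattice of rank $n$ contains $l$ independent vectors of length at most $X$, then the first $l$ vectors of a reduced basis have length at most $2^{(n-1)/2}X$.
Take $l=\operatorname{rank}\Lambda$ and $X=\sqrt2K$.
It follows that exactly $l$ of the basis vectors have length at most $K'$, and that these come from $\Lambda$.
The corresponding vectors $c$ are part of a basis of $\Z^n$, so they form a basis of $\Lambda$.
The algorithm returns them.
\qed

\section{Proof of Lemma~\ref{lem:dense}}\label{sec:dense}

The curve $\bm\phi(x):=\bm I(z,x)$ is asymptotically self-similar at each quadratic irrational.
This is the kind of behavior found by Duistermaat \cite{Dui} for Riemann's nondifferentiable function.
We use it to show that the curve cannot lie in a hypersurface.

Suppose that the lemma is false.
Let $p$ be a nonzero polynomial on $\overline W$ of least degree with $p(\bm\phi(x))=0$ for all real $x$.
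Then $p$ is not constant.
By minimality, its differential does not vanish along the whole curve.
Since $\bm\phi$ is continuous, there is a real quadratic irrational $x_0$ at which the linear form $\ell:=dp(\bm\phi(x_0))$ on $\overline W$ is nonzero.
Taylor's formula gives
\begin{equation}\label{eq:taylor}
\ell\big(\bm\phi(x)-\bm\phi(x_0)\big)=O\big(\|\bm\phi(x)-\bm\phi(x_0)\|^2\big)\qquad\text{ as }x\to x_0.
\end{equation}

Choose a hyperbolic $\gamma\in\Gamma$ with attracting fixed point $x_0$, and let $x_0'$ be its repelling fixed point.
Put $w_n=\gamma^{-n}z$ and $\epsilon_n=-i\sqrt2\;\overline{J(\gamma^n,w_n)}$.
Then $w_n\to x_0'$ and
\[
0<|\epsilon_n|=\sqrt2\,(\im w_n/\im z)^{1/4}\to0.
\]
Let $x\neq x_0'$ be real.
By \eqref{eq:I} and \eqref{eq:I-transf},
\[
\bm\phi(\gamma^nx)-\bm\phi(x_0)=\epsilon_n\int_{x_0}^x\frac{\bm H(\tau)}{\sqrt{-i(\tau-\bar w_n)}}\,d\tau.
\]
We integrate along the semicircle from $x_0$ to $x$.
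This path stays away from $x_0'$, and $\bm H$ is absolutely integrable on it.
Hence
\[
\bm\phi(\gamma^nx)-\bm\phi(x_0)=\epsilon_n\big(\bm\psi(x)+o(1)\big),\qquad\text{ where }\quad\bm\psi(x):=\int_{x_0}^x\frac{\bm H(\tau)}{\sqrt{-i(\tau-x_0')}}\,d\tau.
\]
Substitute this into \eqref{eq:taylor}, divide by $\epsilon_n$, and let $n\to\infty$.
We obtain $\ell(\bm\psi(x))=0$ for every real $x\neq x_0'$.

The function $\ell\circ\bm\psi$ is holomorphic on $\HH$ and continuous up to $\R\setminus\{x_0'\}$, where it vanishes.
By the reflection principle it is identically zero.
Differentiating gives $\ell(\bm H(\tau))=0$ for all $\tau\in\HH$.
The values of $\bm H$ span $\overline W$, so $\ell=0$.
This contradiction proves the lemma.
\qed

\end{document}
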